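\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\pcap}{cap}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{stass}{Standing Assumptions}

\begin{document}

\title[Dirichlet and Newton-Sobolev spaces]
{On comparing Dirichlet and Newton-Sobolev spaces of unbounded metric measure spaces: short proofs}
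\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gibara, Kangasniemi and Shanmugalingam gave six conditions on a metric measure space of
infinite measure, each of which makes the Dirichlet space $D^{1,p}(X)$ larger than
$N^{1,p}(X)+\R$, and showed that on $\Hn$ the two classes agree exactly for $p\le n-1$.
We give a short proof of this theorem in full. All six cases are derived from one
elementary proposition, and the case of $\Hn$ from the upper gradient inequality along
three line segments. We also shorten the proof of their companion theorem on the
behavior of Newton-Sobolev functions at infinity.
\end{abstract}

\maketitle

\noindent{\small\emph{Key words and phrases}: Dirichlet space, Newton-Sobolev space,
upper gradient, volume growth, ends, parabolicity, uniformization, hyperbolic space.}

\medskip
\noindent{\small Mathematics Subject Classification (2020): Primary: 46E36.
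Secondary: 31E05, 30L15.}

\tableofcontents

\section{Introduction}

Let $1\le p<\infty$, and let $(X,d,\mu)$ be a proper connected metric measure space in
which balls have positive finite measure and $\mu(X)=\infty$. A function of finite
$p$-energy on $X$ may or may not become $p$-integrable after a constant is subtracted.
The question of whether it always does, that is, whether $D^{1,p}(X)=N^{1,p}(X)+\R$, was
studied by Gibara, Kangasniemi and Shanmugalingam in~\cite{GKS}. The purpose of this note
is to give a simpler proof of their main result, which follows. The terminology is
explained in Section~\ref{sec:background}.

\begin{theorem}[{\cite[Theorem~1.1]{GKS}}]\label{thm:1}
Let $(X,d,\mu)$ be as above and of uniformly locally $p$-controlled geometry. Each of the
following conditions implies that $D^{1,p}(X)\ne N^{1,p}(X)+\R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The geometry of $X$ is globally $p$-controlled.
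\item $X$ is a roughly starlike Gromov hyperbolic space with $\inf_x\mu(B(x,1))>0$, and
for some $\eps,\beta>0$ with $p\ge\beta/\eps$, the space $(X,d_\eps,\mu_\beta)$ is a
uniform domain of globally $p$-controlled geometry whose boundary $\partial_\eps X$ has
more than one point.
\item $X$ is a roughly starlike Gromov hyperbolic space with $\sup_x\mu(B(x,1))<\infty$,
and for some $\eps>0$, the space $(X,d_\eps)$ is a uniform domain whose boundary
$\partial_\eps X$ is a single point.
\item $X$ is $p$-parabolic.
\item $X$ is a length space, $\inf_x\mu(B(x,1))>0$, and $X$ has more than one end.
\item $X$ is a length space, $\inf_x\mu(B(x,1))>0$, and $X$ has a $p$-parabolic end.
\end{enumerate}
For the hyperbolic space $\Hn$, $n\ge2$, the equality $D^{1,p}(\Hn)=N^{1,p}(\Hn)+\R$ holds
if and only if $p\le n-1$.
\end{theorem}

In~\cite{GKS}, the six cases rest on several separate constructions. These use the null
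measure of spheres in doubling geodesic spaces, density and measure estimates at
$\partial_\eps X$, a series criterion for parabolicity, and a count of the components of
complements of balls. Here we assume that the two classes agree and draw two conclusions,
each in a few lines (Proposition~\ref{prop:key}). The first is a weak Sobolev inequality,
which rules out (i), (iii) and (iv). The second is that slowly varying Dirichlet functions
have a limit at infinity, which rules out (ii) and (v). Together they rule out (vi).

The first conclusion has a precedent on Riemannian manifolds, where Pansu
\cite[Section~3]{Pansu} obtains a Sobolev inequality from the open mapping theorem. We ask
for less, namely an inequality for functions bounded by $1$ and with an additive constant.
This can be proved by summing a uniformly convergent series, with no completeness theorem
and no Poincar\'e inequality. A series of test functions also appears in the proof of (iv)
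in~\cite{GKS}, and our test functions for (ii) and (v) are essentially the ones used there.
Playing such an inequality against volume growth is classical; see Brooks~\cite{Brooks}.

The result on $\Hn$ goes back to Strichartz~\cite[Theorem~5.8]{Strichartz}. We keep his
plan of comparing a function with its boundary values by Hardy's inequality, in the form
given to it in~\cite[Section~4]{Pansu}. What remains is to see that the boundary values
are constant. For this, \cite{Strichartz} uses the Poincar\'e inequality on the sphere,
\cite{GKS} builds a trace measure and compares averages over rotated caps,
and~\cite{Pansu} takes distributional limits of translated differentials, with a separate
lemma at the critical exponent; see also~\cite{CT} for a group-theoretic treatment. We use
instead the single pointwise inequality~\eqref{eq:three}. It involves no derivatives, and
it covers the whole range $1\le p\le n-1$ at once.

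The second principal result of~\cite{GKS} also has a short proof. It is not needed for
Theorem~\ref{thm:1}.

\begin{theorem}[{cf.\ \cite[Theorem~1.2]{GKS}}]\label{thm:2}
Let $(X,d,\mu)$ be as in the first paragraph, and let $u\in D^{1,p}(X)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $X$ is geodesic, $\inf_x\mu(B(x,1))>0$, and $\mu_\beta$ is globally
doubling on $(X,d_\eps)$. If $u\in L^p(X,\mu)$, then for every $\xi\in\partial_\eps X$,
\[
\lim_{r\to0^+}\fint_{B_\eps(\xi,r)}|u|\,d\mu_\beta=0.
\]
\item Suppose that $X$ supports a global $(p,p)$-Sobolev inequality. Then $u\in N^{1,p}(X)$
if and only if $u$ tends to $0$ along $p$-almost every curve that tends to infinity.
\end{enumerate}
\end{theorem}

This is slightly more than is stated in~\cite{GKS}, where $X$ has uniformly locally
$p$-controlled geometry and (i) is restricted to Lebesgue points. Our proof of (ii)
follows theirs, but a truncation removes the need for the main equivalence class property,
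which accounts for most of their argument.

\section{Background}\label{sec:background}

This section fixes notation and lists the standard facts that we use. No result
of~\cite{GKS} is among them.

\begin{stass}
We have $1\le p<\infty$, the metric space $(X,d)$ is proper and connected, and $\mu$ is a
Borel regular measure, positive and finite on balls, with $\mu(X)=\infty$. We fix
$z_0\in X$ and write $|x|=d(x,z_0)$, $B_r=B(z_0,r)$ and $V(r)=\mu(B_r)$. The norm of
$L^p(X,\mu)$ is $\norm{\cdot}_p$.
\end{stass}

\subsection{Upper gradients}

A Borel function $g\ge0$ is an \emph{upper gradient} of $u\colon X\to\R$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for each rectifiable curve $\gamma$ from $x$ to $y$. The
class $D^{1,p}(X)$ consists of the measurable functions with an upper gradient in $L^p(X)$,
and $N^{1,p}(X)=D^{1,p}(X)\cap L^p(X)$. The modulus $\Mod_p\Gamma$ of a family of locally
rectifiable curves is the infimum of $\norm{g}_p^p$ over the \emph{admissible} $g$, that
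is, the Borel functions $g\ge0$ with $\int_\gamma g\,ds\ge1$ for all $\gamma\in\Gamma$. We
use the following facts from~\cite{HKST}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:lip} If $u$ is locally Lipschitz, any Borel majorant of its pointwise
Lipschitz constant is an upper gradient of $u$. Truncating a function preserves its upper
gradients.
\item\label{F:fug} $\Mod_p\Gamma=0$ if and only if some Borel function $0\le g\in L^p(X)$
has infinite integral on every curve of $\Gamma$. Hence the infima of energies below are
the same for upper gradients and for $p$-weak upper gradients.
\item\label{F:dist} For a nonempty closed set $A$ and a Borel function $g\ge0$, let
$d_g(x,A)$ be the infimum of $\int_\gamma g\,ds$ over rectifiable curves from $x$ to $A$.
For $0<k<\infty$, the function $\min\{k,d_g(\cdot,A)\}$ is measurable
\cite[Theorem~9.3.1]{HKST}. By concatenation of curves, $g$ is an upper gradient of it.
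\end{enumerate}

The geometry of $X$ is \emph{uniformly locally $p$-controlled} if there are
$R_0,C,\lambda>0$ such that, for all balls $B$ of radius $r<R_0$ and all $u\in L^1_\loc(X)$
with upper gradient $g$,
\begin{equation}\label{eq:PI}
\mu(2B)\le C\mu(B)\qquad\text{and}\qquad
\fint_B|u-u_B|\,d\mu\le Cr\Bigl(\fint_{\lambda B}g^p\,d\mu\Bigr)^{1/p}.
\end{equation}
It is \emph{globally $p$-controlled} if $R_0=\infty$ is allowed. A \emph{global
$(p,p)$-Sobolev inequality} is an estimate $\norm{v}_p\le C\norm{g}_p$ for all compactly
supported $v\in N^{1,p}(X)$ and all upper gradients $g$ of $v$.

\subsection{Parabolicity and ends}

The capacity $\pcap_p(E,F)$ is the infimum of $\norm{g}_p^p$ over upper gradients $g$ of
functions $v\in N^{1,p}(X)$ with $v\ge1$ on $E$ and $v\le0$ on $F$. The space $X$ is
\emph{$p$-parabolic} if $\pcap_p(B(x,r),X\setminus B(x,R))\to0$ as $R\to\infty$, for all
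$x$ and $r$. The \emph{Sobolev capacity} of $K$ is the infimum of
$\norm{v}_p^p+\norm{g}_p^p$ over such pairs $(v,g)$ subject only to $v\ge1$ on $K$. It is
at least $\mu(K)$.

\begin{defn}\label{def:end}
An \emph{end} is a sequence $\{F_j\}$, each $F_j$ being an unbounded component of the
complement of a compact set $K_j$, such that $\dist(X\setminus F_j,F_{j+1})>0$ and
$\bigcap_jF_j=\emptyset$. Two ends are identified if each member of either one contains a
member of the other. The end is \emph{$p$-parabolic} if $\Mod_p\Gamma(K,F_j)\to0$ for some
compact set $K$ of positive Sobolev capacity, where $\Gamma(K,F_j)$ is the family of
rectifiable curves from $K$ to $F_j$.
\end{defn}

Since $\overline{F_{j+1}}\subset F_j$ and $X$ is proper, a bounded set meets only finitely
many $F_j$.

\begin{remark}
In~\cite{GKS} parabolicity of an end is defined with $K=K_1$, and it is applied with $K$ an
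arbitrary ball. That $K$ is not negligible is implicit there. Indeed, if $K$ has zero
capacity, then $p$-almost every nonconstant curve avoids $K$, so the moduli vanish for
every end, including that of $\Hn$ with $p\le n-1$. Definition~\ref{def:end} excludes only
this degenerate choice.
\end{remark}

\subsection{Uniformization}

As in~\cite{GKS}, Gromov hyperbolic spaces are geodesic by definition. We will not use the
thinness of triangles. The space $X$ is \emph{roughly starlike} if, for some $M>0$ and some
choice of $z_0$, every point is within distance $M$ of a geodesic ray issuing from $z_0$.
For geodesic $X$ and $\eps,\beta>0$, put
\[
\rho(x)=e^{-\eps|x|},\qquad d_\eps(x,y)=\inf_\gamma\int_\gamma\rho\,ds,\qquad
d\mu_\beta=e^{-\beta|x|}\,d\mu,
\]
the infimum being over rectifiable curves from $x$ to $y$. The metrics $d$ and $d_\eps$ are
locally biLipschitz equivalent, and the $d_\eps$-length of $\gamma$ is
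$\ell_\eps(\gamma)=\int_\gamma\rho\,ds$; see~\cite{BHK}. The set $\partial_\eps X$ consists
of the points added in completing $(X,d_\eps)$, and
$B_\eps(\xi,r)=\{x\in X:d_\eps(x,\xi)<r\}$.

The noncomplete space $(X,d_\eps)$ is a \emph{uniform domain} if there is $A\ge1$ such that
any two points $x\ne y$ are joined by a curve $\gamma$ with
$\ell_\eps(\gamma)\le A\,d_\eps(x,y)$, on which each point $z$ cuts off a subcurve, ending at
$x$ or at $y$, of $d_\eps$-length at most $A\,d_\eps(z,\partial_\eps X)$.

Integrating $\rho$ along curves gives
\begin{align}
|\rho(x)-\rho(y)|&\le\eps\,d_\eps(x,y) &&\text{for all }x,y,\label{eq:u1}\\
d_\eps(x,y)&\le re^{\eps r}\rho(x) &&\text{if }d(x,y)\le r,\label{eq:u2}\\
d_\eps(z,x)&=(\rho(z)-\rho(x))/\eps &&\text{if $z$ lies on a geodesic from $z_0$ to $x$.}
\label{eq:u3}
\end{align}
If $x_k\to\xi\in\partial_\eps X$, then $|x_k|\to\infty$, since otherwise a subsequence would
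converge in $X$. Thus \eqref{eq:u1} yields
\begin{equation}\label{eq:u4}
\rho(x)\le\eps\,d_\eps(x,\xi)\qquad\text{for }x\in X,\ \xi\in\partial_\eps X.
\end{equation}
By \eqref{eq:u3}, $B_\eps(z_0,1/\eps)=X$, while $B_\eps(z_0,1/(2\eps))=\{\rho>1/2\}$ is
bounded in $(X,d)$. Hence
\begin{equation}\label{eq:u5}
\mu_\beta(X)<\infty\quad\text{whenever $\mu_\beta$ is globally doubling on $(X,d_\eps)$.}
\end{equation}

\section{The basic proposition, and the doubling and parabolic cases}

The following proposition needs only the standing assumptions.

\begin{prop}\label{prop:key}
Suppose that $D^{1,p}(X)=N^{1,p}(X)+\R$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a constant $C$ such that
\[
\norm{v}_p\le C\,(1+\norm{g}_p)
\]
whenever $v\colon X\to[0,1]$ is measurable with bounded support and $g$ is an upper
gradient of $v$.
\item Suppose also that $a:=\inf_x\mu(B(x,1))>0$. If $u\in D^{1,p}(X)$ and
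\[
\omega(x):=\sup_{y\in B(x,1)}|u(y)-u(x)|\longrightarrow0\quad\text{as }|x|\to\infty,
\]
then $u(x)$ has a limit as $|x|\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Otherwise there are such pairs $(v_k,g_k)$ with $\norm{v_k}_p>4^k(1+\norm{g_k}_p)$. Set
\[
u=\sum_{k=1}^\infty a_kv_k,\qquad a_k=\frac{2^{-k}}{1+\norm{g_k}_p}.
\]
The series converges uniformly, and $\sum_ka_kg_k\in L^p(X)$ is an upper gradient of $u$.
Its terms have bounded support, so $u(x)\to0$ as $|x|\to\infty$. Since $\mu(X)=\infty$, it
follows that $u-c\notin L^p(X)$ for $c\neq0$. Also $u\notin L^p(X)$, because
$\norm{u}_p\ge a_k\norm{v_k}_p>2^k$ for every $k$. This contradicts the hypothesis.

(b) Choose $c$ with $u-c\in L^p(X)$. Then, as $|x|\to\infty$,
\[
|u(x)-c|\le\omega(x)+a^{-1/p}\norm{u-c}_{L^p(B(x,1))}\longrightarrow0.\qedhere
\]
\end{proof}

Apply (a) to $v(x)=\min\{1,(2-|x|/r)_+\}$, which has the upper gradient
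$r^{-1}\chi_{B_{3r}}$. We find that $D^{1,p}(X)=N^{1,p}(X)+\R$ implies
\begin{equation}\label{eq:growth}
V(r)^{1/p}\le C\bigl(1+r^{-1}V(3r)^{1/p}\bigr)\qquad\text{for all }r>0.
\end{equation}

\emph{In each of the proofs of Theorem~\ref{thm:1}\textup{(i)--(vi)} we assume that
$D^{1,p}(X)=N^{1,p}(X)+\R$ and derive a contradiction.}

\begin{proof}[Proof of Theorem~\ref{thm:1}\textup{(i)}]
By doubling, $V(3r)/V(r)$ is bounded. Divide \eqref{eq:growth} by $V(r)^{1/p}$ and let
$r\to\infty$. Since $V(r)\to\infty$, this gives $1\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}\textup{(iv)}]
For each $r$, parabolicity and truncation provide a measurable $v\colon X\to[0,1]$ of
bounded support, equal to $1$ on $B_r$, with an upper gradient of norm at most $1$.
Proposition~\ref{prop:key}(a) gives $V(r)^{1/p}\le2C$ for all $r$, contrary to
$\mu(X)=\infty$.
\end{proof}

\section{The case of Gromov hyperbolic spaces}

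\subsection{More than one boundary point}

\begin{proof}[Proof of Theorem~\ref{thm:1}\textup{(ii)}]
Take distinct $\xi,\zeta\in\partial_\eps X$ and let $u=d_\eps(\cdot,\xi)$. By the definition
of $d_\eps$, the function $\rho$ is an upper gradient of $u$ in $(X,d)$. Since
$p\eps\ge\beta$, we have $\norm{\rho}_p^p\le\mu_\beta(X)$, which is finite by
\eqref{eq:u5}. Moreover, $\omega(x)\le e^\eps\rho(x)\to0$ by \eqref{eq:u2}. So $u$ has a
limit at infinity by Proposition~\ref{prop:key}(b). But $u$ tends to $0$ along sequences
converging to $\xi$, and to $d_\eps(\zeta,\xi)>0$ along sequences converging to $\zeta$.
\end{proof}

\subsection{A single boundary point}

Here we show that spheres have bounded diameter, so that the volume grows at most linearly.

\begin{proof}[Proof of Theorem~\ref{thm:1}\textup{(iii)}]
Moving the base point changes $\rho$ by a bounded factor and does not affect the
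hypotheses. So we may assume that $X$ is roughly starlike with respect to $z_0$. Let
$\partial_\eps X=\{\xi\}$ and $\tau=d_\eps(\cdot,\xi)$. By \eqref{eq:u3}, a geodesic ray from
$z_0$ is $d_\eps$-Cauchy, and by \eqref{eq:u1} its limit is not in $X$. The limit is
therefore $\xi$, and $\tau=\rho/\eps$ on the ray. Each point of $X$ is within distance $M$
of such a ray, so \eqref{eq:u2} and \eqref{eq:u4} give, as in~\cite[Lemma~4.16]{BHK},
\[
\rho/\eps\le\tau\le c\rho,\qquad c=(M+1/\eps)e^{\eps M}.
\]

Let $x\ne y$ satisfy $\rho(x)=\rho(y)=s$, and join them by a curve $\gamma$ as in the
definition of a uniform domain. Then $\int_\gamma\rho\,ds\le A(\tau(x)+\tau(y))\le2Acs$. For
each $z$ on $\gamma$, one of the endpoints $w$ satisfies $d_\eps(w,z)\le A\tau(z)$, and hence
\[
s\le\eps\tau(w)\le\eps(1+A)\tau(z)\le\eps(1+A)c\,\rho(z).
\]
Integrating this along $\gamma$ shows that $\gamma$ has $d$-length at most
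$L:=2\eps A(1+A)c^2$. Thus all spheres centered at $z_0$ have diameter at most $L$. Every
point is at distance less than $1$ from the sphere of radius $\lfloor|x|\rfloor$, where
$|x|$ is its distance to $z_0$, so $B_r$ is covered by at most $r+1$ balls of radius $L+1$.

These balls have uniformly bounded measure. Indeed, by local doubling there are
$t\in(0,1]$ and $N$ such that every ball of radius $2t$ is covered by $N$ balls of radius
$t$. As $X$ is geodesic, induction on $k$ shows that every ball of radius $kt$ is covered
by $N^{k-1}$ balls of radius $t$, and we have assumed that $\sup_x\mu(B(x,1))<\infty$.

Hence $V(r)\le C'(r+1)$. Since $p\ge1$, the right side of \eqref{eq:growth} stays bounded as
$r\to\infty$, contrary to $\mu(X)=\infty$.
\end{proof}

\section{The case of spaces with several ends or a parabolic end}

\begin{lemma}\label{lem:ends}
Let $X$ be a length space with $\inf_x\mu(B(x,1))>0$ and $D^{1,p}(X)=N^{1,p}(X)+\R$. If $K$
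is compact and $F$ is an unbounded component of $X\setminus K$, then $X\setminus F$ is
bounded.
\end{lemma}

\begin{proof}
We may assume that $F\ne X$. Let $u=\min\{1,\dist(\cdot,X\setminus F)\}$. If
$\dist(x,K)\ge2$, then the connected set $B(x,2)$ lies either in $F$ or in $X\setminus F$,
so $u\equiv\chi_F(x)$ on $B(x,1)$. Thus $u$ is $1$-Lipschitz and locally constant outside a
compact set, and $u\in D^{1,p}(X)$ by~\ref{F:lip}. By Proposition~\ref{prop:key}(b),
$\chi_F$ has a limit at infinity. This limit is $1$, because $F$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}\textup{(v)}]
Let $\{E_i\}$ and $\{F_j\}$ be ends. By Lemma~\ref{lem:ends}, $X\setminus F_j$ is bounded, so
it misses some $E_i$; that is, $E_i\subset F_j$. By symmetry, the two ends are the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}\textup{(vi)}]
Let $\{F_j\}$ and $K$ be as in Definition~\ref{def:end}. For large $j$, choose $g_j$
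admissible for $\Gamma(K,F_j)$, with $\norm{g_j}_p\to0$, and let
\[
v_j=1-\min\{1,d_{g_j}(\cdot,K)\}.
\]
By~\ref{F:dist}, $v_j$ is measurable with upper gradient $g_j$. It equals $1$ on $K$ and $0$
on $F_j$, so it has bounded support by Lemma~\ref{lem:ends}. Proposition~\ref{prop:key}(a)
gives $\sup_j\norm{v_j}_p<\infty$.

By \eqref{eq:PI}, $v_j-(v_j)_B\to0$ in $L^1(B)$ for each ball $B$ of radius less than $R_0$.
Pass to a subsequence along which the averages over one such ball converge, say to $c$. The
convergence $v_j\to c$ in $L^1(B)$ passes from one such ball to any other that meets it. As
$X$ is connected and $0\le v_j\le1$, we get $v_j\to c$ in $L^p_\loc(X)$. Then
$c\,V(r)^{1/p}\le\sup_j\norm{v_j}_p$ for all $r$, and so $c=0$.

Let $\eta=(1-\dist(\cdot,K))_+$. The function $\eta v_j$ equals $1$ on $K$, and by the product
rule it has the $p$-weak upper gradient $g_j+v_j\chi_{\supp\eta}$. Both tend to $0$ in
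$L^p(X)$. Hence $K$ has zero Sobolev capacity, a contradiction.
\end{proof}

\section{The behavior of functions in $N^{1,p}(X)$ at infinity}

\begin{proof}[Proof of Theorem~\ref{thm:2}\textup{(i)}]
Let $a=\inf_x\mu(B(x,1))$ and $c=1+1/\eps+e^\eps$, and write a small radius as
$r=ce^{-\eps t}$ with $t>0$. Choose $x$ with $|x|>t$ and $d_\eps(x,\xi)<e^{-\eps t}$, and let
$z$ be the point with $|z|=t$ on a geodesic from $z_0$ to $x$. By \eqref{eq:u2} and
\eqref{eq:u3}, $B(z,1)\subset B_\eps(\xi,r)$. Therefore
$\mu_\beta(B_\eps(\xi,r))\ge ae^{-\beta(t+1)}$, and this measure is finite by \eqref{eq:u5}.
On $B_\eps(\xi,r)$ we have $\rho<\eps r$ by \eqref{eq:u4}, so the density of $\mu_\beta$ there
is at most $(\eps c)^{\beta/\eps}e^{-\beta t}$. Hence
\[
\fint_{B_\eps(\xi,r)}|u|^p\,d\mu_\beta
\le\frac{e^\beta(\eps c)^{\beta/\eps}}{a}\int_{\{\rho<\eps r\}}|u|^p\,d\mu\longrightarrow0
\quad\text{as }r\to0^+,
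\]
and H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}\textup{(ii)}]
Let $g\in L^p(X)$ be an upper gradient of $u$. Suppose first that $u\in L^p(X)$, and take a
Borel function $h\ge|u|$ in $L^p(X)$. By~\ref{F:fug}, $\int_\gamma(g+h)\,ds<\infty$ for
$p$-almost every curve $\gamma$ tending to infinity. Then $u$ has a limit along $\gamma$, and
the limit is $0$ because $\gamma$ has infinite length.

For the converse we enlarge $g$ within $L^p(X)$. By~\ref{F:fug}, we can arrange that $u\to0$
along every curve $\gamma$ that tends to infinity and has $\int_\gamma g\,ds<\infty$. Adding
$\sum_k2^{-k}V(k)^{-1/p}\chi_{B_k}$, we give $g$ a positive lower bound on each ball. By the
Vitali--Carath\'eodory theorem, we can also take $g$ lower semicontinuous. By~\ref{F:dist},
the functions
\[
U_j=\min\{j,d_g(\cdot,X\setminus B_j)\},\qquad j=1,2,\dots,
\]
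are compactly supported members of $N^{1,p}(X)$ with upper gradient $g$. They increase to a
function $U$, and $U\in L^p(X)$ by the Sobolev inequality. It suffices to show that
$|u|\le U$.

Let $U(x)<\infty$. For $j>U(x)$ there is a curve $\gamma_j$ from $x$ to $X\setminus B_j$,
parametrized by arc length, with $\int_{\gamma_j}g\,ds\le U(x)+1/j$. The lengths tend to
infinity, so by the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly to a
$1$-Lipschitz curve $\gamma\colon[0,\infty)\to X$ with $\gamma(0)=x$. Lower semicontinuity and
Fatou's lemma give
\[
\int_\gamma g\,ds\le\int_0^\infty g(\gamma(t))\,dt\le U(x).
\]
So $\gamma$ spends a finite time in each ball, and being $1$-Lipschitz, it tends to infinity.
Hence $u\to0$ along $\gamma$, and $|u(x)|\le\int_\gamma g\,ds\le U(x)$.
\end{proof}

\section{The case of $\Hn$}

We use the half-space model $\Hn=\{(x,y):x\in\R^{n-1},\ y>0\}$. Its length element is the
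Euclidean one divided by $y$, and $d\mu=y^{-n}\,dx\,dy$. In this section $|\cdot|$ is the
Euclidean norm. Both directions are decided by the integral
\[
I=\int_0^1y^{p-n}\,dy,
\]
which is finite exactly when $p>n-1$.

\begin{proof}[Proof of the last claim of Theorem~\ref{thm:1}]
Suppose that $I<\infty$. The function $u(x,y)=(1-|(x,y)|)_+$ has the upper gradient
$y\chi_{\{|(x,y)|\le1\}}$, which then lies in $L^p(\Hn)$. The sets $\{u=0\}$ and
$\{u\ge1/2\}$ both have infinite measure, so $u\notin N^{1,p}(\Hn)+\R$.

Suppose now that $I=\infty$, and let $u\in D^{1,p}(\Hn)$ have an upper gradient
$g\in L^p(\Hn)$. The integral of $g$ along the vertical segment below $(x,y)$ is
\[
G(x,y)=\int_0^yg(x,s)\,\frac{ds}{s}=\int_0^1g(x,ty)\,\frac{dt}{t}.
\]
The function $(x,y)\mapsto g(x,ty)$ has norm $t^{(n-1)/p}\norm{g}_p$, so Minkowski's
inequality gives Hardy's inequality $\norm{G}_p\le\frac{p}{n-1}\norm{g}_p$. In particular,
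$G(x,1)<\infty$ for almost every $x$. For these $x$ the limit $f(x)=\lim_{y\to0}u(x,y)$ exists
and is finite, and
\begin{equation}\label{eq:trace}
|u(x,y)-f(x)|\le G(x,y)\qquad\text{for all }y>0.
\end{equation}
The function $f$ is measurable, since $u(\cdot,y)$ is measurable for almost every $y$.

Fix $h\in\R^{n-1}$. Travel from $(x,0)$ up to $(x,y)$, across to $(x+h,y)$, and down to
$(x+h,0)$. Use \eqref{eq:trace} on the vertical segments and the upper gradient inequality
on the horizontal one, and multiply by $y$. For almost every $x$ and all $0<y<1$, this gives
\begin{equation}\label{eq:three}
y\,|f(x+h)-f(x)|\le G(x,y)+G(x+h,y)+|h|\int_0^1g(x+sh,y)\,ds.
\end{equation}
Take $L^p(\mu)$-norms over $\{y<1\}$. Since horizontal translations preserve $\mu$,
\[
\int_0^1\!\!\int_{\R^{n-1}}|f(x+h)-f(x)|^p\,dx\;y^{p-n}\,dy
\le\bigl(2\norm{G}_p+|h|\,\norm{g}_p\bigr)^p<\infty.
\]
The inner integral does not depend on $y$, and $I=\infty$, so the inner integral is zero. This
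holds for every $h$, so by Fubini's theorem $f$ equals a constant $c$ almost everywhere. By
\eqref{eq:trace},
\[
\norm{u-c}_p\le\norm{G}_p\le\frac{p}{n-1}\,\norm{g}_p,
\]
and therefore $u\in N^{1,p}(\Hn)+\R$.
\end{proof}

\end{document}
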